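\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\rmV}{\mathrm{V}}
\newcommand{\tU}{\widetilde{\mathrm{U}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pro}{\mathbf{Pro}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\tate}{\mathrm{t}}
\newcommand{\hoZ}{\mathrm{Z}^{\h}}
\newcommand{\wt}[1]{\langle #1\rangle}

\DeclareMathOperator{\Id}{Id}
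\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Frobenius and derived centers\\ over the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

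\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\begin{abstract}
\noindent Over the $p$-complete sphere spectrum, bounded below $\rmE_\infty$-coalgebras and finite $\rmE_\infty$-rings have a Frobenius endomorphism. We prove that it accounts for all of their natural endomorphisms, and that there are no higher homotopies. The homotopy coherent center is the monoid~$\bbN$ for the coalgebras, and its profinite completion for the rings. For perfect finite rings it is the absolute Galois group of~$\bbF_p$. We also prove that the circle, acting by Frobenius, is the full group of self-equivalences of the homotopy theory of connective perfect coalgebras. The proofs rest on a calculation of cofree coalgebras in spectra.
\end{abstract}


\section{Introduction}

The only endomorphisms that all commutative $\bbF_p$-algebras share are the powers of Frobenius. Dwyer and Szymik~\cite{DS} have shown that this survives the passage to simplicial commutative $\bbF_p$-algebras in a strong form. For an $\infty$-category~$\bfC$, let
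\[
\hoZ(\bfC)=\Nat(\Id_\bfC,\Id_\bfC)
\]
be its {\em homotopy coherent center}, the space of natural endomorphisms of the identity functor. For simplicial commutative $\bbF_p$-algebras, they find that this space is equivalent to the set~$\bbN$.

Stable homotopy theory has since acquired a Frobenius of its own, through the work of Nikolaus and Scholze~\cite{NS}. The role of the prime field is played by the $p$-complete sphere spectrum~$\bbS$. As a consequence of the Segal conjecture, there is a natural endomorphism~$\varphi$ of every $\rmE_\infty$-ring that is finite over~$\bbS$, and of every bounded below $p$-complete $\rmE_\infty$-coalgebra. Objects on which~$\varphi$ is invertible are called {\em perfect}. Lurie and Nikolaus asked whether~$\varphi$ commutes with itself coherently, that is, whether it defines a map $\bbN\to\hoZ(\bfC)$ of $\rmE_2$-monoids; see~\cite[Conjecture~4.5]{Nik:ICM}. Yuan~\cite{Yuan} proved this for a class of rings that contains the finite ones, and the resulting circle action on perfect rings is the basis of his integral model for simply connected finite complexes. The case of coalgebras, which Yuan had also announced, has recently been settled by Nikolaus~\cite{Nik:Segal}.

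These results produce a map into the center. To our knowledge, nothing has been known about the rest of it. Here we determine the centers themselves. Our main results, Theorems~\ref{thm:coalgebras} and~\ref{thm:rings}, say that they are homotopically discrete and given by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cc}
 & \text{all} & \text{perfect}\\
\hline
\text{bounded below $\rmE_\infty$-coalgebras over $\bbS$} & \bbN & \bbZ\\
\text{finite $\rmE_\infty$-rings over $\bbS$} & \widehat\bbN & \widehat\bbZ
\end{array}
\]
The hat denotes profinite completion of monoids, and in each case the element~$1$ is Frobenius. The coherence of Frobenius on these categories follows at once, together with its uniqueness. Theorem~\ref{thm:aut} goes one categorical level higher: the space of self-equivalences is contractible for connective coalgebras, and it is the circle for connective perfect coalgebras. The closest calculations that we know of are over~$\bbF_p$. Apart from~\cite{DS}, there is the work of Burklund and Subramanian~\cite[1.29, 1.31]{BS}, who find the center~$\bbN$ for coconnective derived $\bbF_p$-algebras, and~$\bbZ$ for perfect $\rmE_\infty$-algebras over~$\bbF_p$.

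The method of~\cite{DS} is to restrict to the free algebras, which are dense and discrete. We work with cofree coalgebras instead. These are hard to describe, because tensor products of spectra do not commute with limits, and most of our effort goes into calculating them. The answer is Corollary~\ref{cor:cofree}: the cofree coalgebra on a connected $p$-complete spectrum~$X$ is the limit of a tower with layers
\[
\big((X^\bbN)^{\otimes w}\big)_{\h\Sigma_w},\qquad w\geqslant0.
\]
The product~$X^\bbN$ has one factor for each power of Frobenius, and the center only sees the layer~$w=1$. The calculation has two substantial inputs: the generalized Segal conjecture~\cite{BR, Nik:Segal}, and the analysis of fixed points in partition complexes by Arone, Dwyer, and Lesh~\cite{ADL}.

Several of the tools have a history. Pro-objects have been used to approach cofree coalgebras in~\cite{BB, Heuts:Koszul, Riedel}, and our use of filtered objects follows~\cite{BM}. The idea of imposing a Frobenius relation on a free object is Mandell's~\cite{Mandell}. A relation between Frobenius and the Goodwillie calculus of coalgebras is suggested by Heuts' Tate coalgebras~\cite{Heuts:Goodwillie}, and it is anticipated in the introduction of~\cite{Yuan}.

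Section~\ref{sec:coalgebras} recalls coalgebras and their Frobenius. Section~\ref{sec:partitions} contains the connectivity estimate on which everything else depends, and Section~\ref{sec:cells} explains how to build coalgebras one weight at a time. The two are combined in Section~\ref{sec:cofree} to calculate cofree coalgebras. We deduce the centers in Section~\ref{sec:centers}, and the self-equivalences in Section~\ref{sec:aut}.


\section{Coalgebras and Frobenius}\label{sec:coalgebras}

This section fixes our conventions. We use the language of $\infty$-categories as in~\cite{HA}, and we pass to a larger universe when we consider functors on large categories.

\subsection{Spectra}

Let~$p$ be a prime, and let~$\Sp_p$ be the $\infty$-category of $p$-complete spectra, with unit~$\bbS$. Tensor products, colimits, and Tate constructions of $p$-complete spectra are completed unless we say otherwise. A spectrum is {\em $n$-connective} if its homotopy vanishes below degree~$n$, and {\em connected} if it is $1$-connective. We write~$\Sp_p^\bb$ for the bounded below objects, and~$\Sp_p^\fin$ for the {\em finite} ones, which form the thick subcategory generated by~$\bbS$. Equivalences in~$\Sp_p^\bb$ are detected by $\bbF_p$-homology. We abbreviate
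\[
\Sym^w(X)=(X^{\otimes w})_{\h\Sigma_w}.
\]
Spaces of maps and of natural transformations are denoted by~$\Map$ and~$\Nat$, and the corresponding spectra by~$\map$ and~$\nat$.

\subsection{Coalgebras}

A {\em coalgebra} is a commutative algebra in~$\Sp_p^\op$, that is, a counital $\rmE_\infty$-coalgebra. Colimits of coalgebras are formed on underlying spectra, the product of two coalgebras is their tensor product, and~$\bbS$ is terminal. Adjectives such as `connective' and `finite' refer to the underlying spectrum. Duality identifies finite coalgebras with the opposite of the $\infty$-category of {\em finite $\rmE_\infty$-rings}, the commutative algebras in~$\Sp_p^\fin$.

We also need {\em non-counital} coalgebras. The functor $D\mapsto\bbS\oplus D$ identifies them with coalgebras under~$\bbS$, see~\cite[5.4.4.10]{HA}. As a functor to coalgebras, it is right adjoint to forgetting the counit.

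\subsection{Frobenius}

If a finite group~$H$ acts on a spectrum~$Y$, the {\em proper Tate construction}~$Y^{\tau H}$ is the spectrum of geometric fixed points of the associated Borel complete genuine $H$-spectrum. For the cyclic group~$\rmC_p$ it is the usual Tate construction~$Y^{\tate\rmC_p}$.

\begin{theorem}{\upshape\bf(Generalized Segal conjecture)}\label{thm:Segal}
For every finite $p$-group~$H$ and every~$X$ in~$\Sp_p^\bb$, the natural Tate diagonal $X\to(X^{\otimes H})^{\tau H}$ is an equivalence.
\end{theorem}

This is~\cite[Theorem~1.1]{Nik:Segal}. It is due to Bergsaker and Rognes~\cite{BR} if~$X$ has finite type, and to Nikolaus and Scholze~\cite[III.1.7]{NS} if~$H=\rmC_p$. The latter case provides a natural map
\[
\theta\colon(X^{\otimes p})^{\h\Sigma_p}\longrightarrow(X^{\otimes p})^{\tate\Sigma_p}\longrightarrow(X^{\otimes p})^{\tate\rmC_p}\simeq X.
\]

\begin{lemma}\label{lem:theta}
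The fiber of~$\theta$ is naturally equivalent to~$\Sym^p(X)$.
\end{lemma}

\begin{proof}
We have to show that the second arrow is an equivalence. The index of~$\rmC_p$ in~$\Sigma_p$ is prime to~$p$, so the transfer exhibits its source as a natural retract of~$X$. By the Yoneda lemma, such a retract is given by an idempotent in~$\pi_0\bbS=\bbZ_p$. The idempotent is not zero, because the arrow is a map of rings for~$X=\bbS$.
\end{proof}

A coalgebra~$C$, counital or not, has a $p$-fold comultiplication $\Delta_p\colon C\to(C^{\otimes p})^{\h\Sigma_p}$. If~$C$ is bounded below, its {\em Frobenius} is $\varphi=\theta\Delta_p\colon C\to C$, see~\cite{Nik:ICM, Nik:Segal}. This is a natural map of coalgebras, since all transformations involved are lax symmetric monoidal~\cite[III.3.1]{NS}. We call~$C$ {\em perfect} if~$\varphi$ is an equivalence. The same terms are used for the dual notions for finite $\rmE_\infty$-rings.

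\begin{definition}
A {\em Frobenius module} is an object~$M$ of~$\Sp_p^\bb$ together with an endomorphism~$\psi$, or equivalently a functor $\rmB\bbN\to\Sp_p^\bb$. We write $\tU(C)=(C,\varphi)$ for the Frobenius module of a bounded below coalgebra~$C$, counital or not.
\end{definition}

\subsection{Points}

The centers will eventually appear as spaces of coalgebra maps out of~$\bbS$, and we will recognize these as follows.

\begin{lemma}\label{lem:points}
Let~$H$ be a coalgebra whose underlying spectrum is a sum of copies of~$\bbS$. Assume that the $\bbF_p$-coalgebra $\pi_0(H)/p$ has a basis $(g_i\,|\,i\in I)$ of group-like elements. Then reduction modulo~$p$ is an equivalence from the space of coalgebra maps $\bbS\to H$ to the set~$I$.
\end{lemma}

\begin{proof}
The commutative ring $\pi_0\map(H,\bbS)$ is $p$-adically complete, and its reduction is~$\bbF_p^I$. The characteristic function of~$i$ therefore lifts to an idempotent~$e_i$. Consider~$H$ as a commutative algebra in~$\Sp_p^\op$. The idempotent splits off a factor~$H_i$, and the algebra maps from~$H_i$ to the unit form those components of the space of algebra maps from~$H$ to the unit on which~$e_i$ takes the value~$1$. These are the points that reduce to~$g_i$. The homology of~$H_i$ is spanned by~$g_i$, so that~$H_i\simeq\bbS$, and its space of points is contractible. Finally, every point of~$H$ reduces to a group-like element, and the~$g_i$ are the only ones.
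\end{proof}


\section{Partition complexes}\label{sec:partitions}

In this section we estimate the connectivity of the spectra that contain the obstructions to constructing coalgebras and maps between them.

\subsection{Fixed points}

For a finite lattice~$\calL$, let~$\Pi(\calL)$ be the quotient of its nerve by the subcomplex of those chains that do not contain both the least and the greatest element. This is the double suspension of the nerve of the proper part of~$\calL$, and it is~$\mathrm S^0$ if~$\calL$ has one element.

For the lattice of partitions of~$\{1,\dots,w\}$ we get a pointed $\Sigma_w$-complex~$\Pi_w$, which is equivalent to a wedge of $(w-1)$-spheres. For the lattice of subgroups of an elementary abelian $p$-group~$V$ of rank~$r$ we get a pointed $\GL(V)$-complex~$\Pi_V$. It is equivalent to a wedge of $r$-spheres, and its homology is the Steinberg module.

The following facts are known; compare also~\cite{AB}.

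\begin{proposition}\label{prop:fixed}
Let~$V$ be a $p$-subgroup of~$\Sigma_w$ with Weyl group~$W$. Then the fixed point space~$\Pi_w^V$ is contractible unless~$V$ is elementary abelian and acts freely. If it is, and there are~$m$ orbits, then
\[
\Pi_w^V\simeq W_+\wedge_{\GL(V)\times\Sigma_m}(\Pi_V\wedge\Pi_m)
\]
as pointed spaces with an action of~$W$.
\end{proposition}

\begin{proof}
The first statement is proved in~\cite[Section~6]{ADL}. The second is clear if~$V$ is trivial or~$m=1$. Otherwise, let~$\calL$ be the lattice of $V$-invariant partitions, so that $\Pi_w^V=\Pi(\calL)$. The complements of the orbit partition in~$\calL$ are the partitions~$y$ into the translates of a set of orbit representatives. They form an antichain. The complementation formula of Bj\"orner and Walker~\cite{BW} then says that the $W$-equivariant collapse map
\[
\Pi(\calL)\longrightarrow\bigvee_y\Pi(\calL_{\geqslant y})\wedge\Pi(\calL_{\leqslant y})
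\]
is an equivalence. The group~$W$ permutes the~$y$ transitively, with stabilizer $\GL(V)\times\Sigma_m$. The lattice~$\calL_{\geqslant y}$ is that of the subgroups of~$V$, and~$\calL_{\leqslant y}$ is that of the partitions of one block of~$y$.
\end{proof}

\subsection{The estimate}

For a $p$-complete spectrum~$D$ we set
\[
\Lie_w(D)=\map(\Pi_w,D^{\otimes w})^{\h\Sigma_w}.
\]
These are homotopy fixed points, so it is not evident that they are ever bounded below.

\begin{proposition}{\upshape\bf(Connectivity of Lie powers)}\label{prop:Lie}
\begin{enumerate}
\item[(a)] If~$D$ is $n$-connective with~$n\geqslant1$, then $\Lie_w(D)$ is $(2n-2)$-connective for all $w\neq1,p$.
\item[(b)] If a map $D\to D'$ of connected spectra has $k$-connective cofiber, then $\Lie_w(D)\to\Lie_w(D')$ has $(k-1)$-connective cofiber for all~$w\geqslant1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fixed points of a genuine $\Sigma_w$-spectrum have a natural finite filtration by isotropy. There is one layer for each conjugacy class of subgroups~$H$, namely the homotopy orbits of the geometric $H$-fixed points under the Weyl group~$W$. We apply this to the Borel complete spectrum $\map(\Pi_w,D^{\otimes w})$. Since~$\Pi_w$ is a finite $\Sigma_w$-complex, the layers are
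\begin{equation}\label{eq:layer}
\big((\Pi_w^H)^\vee\otimes(D^{\otimes w})^{\tau H}\big)_{\h W},
\end{equation}
where~$\vee$ denotes the Spanier--Whitehead dual.

If~$H$ is not a $p$-group, then the transfer of~$1$ from a Sylow $p$-subgroup is a unit in~$\pi_0\bbS^{\h H}$ that vanishes in~$\pi_0\bbS^{\tau H}$. Hence~$\bbS^{\tau H}$ is zero, and so is the layer. By Proposition~\ref{prop:fixed}, we are left with the elementary abelian groups~$H=V$ that act freely. Let~$r$ be the rank, write $w=mp^r$, and set $X=D^{\otimes m}$. Then~\eqref{eq:layer} is
\[
\big(\Pi_V^\vee\otimes\Pi_m^\vee\otimes(X^{\otimes V})^{\tau V}\big)_{\h(\GL(V)\times\Sigma_m)},
\]
and the last factor is naturally equivalent to~$X$ by Theorem~\ref{thm:Segal}.

Each element of~$\GL(V)$ acts on that factor by an automorphism that is natural in~$X$, hence by a scalar in~$\bbZ_p$. The scalar is~$1$, because the action is by ring maps for~$X=\bbS$. Thus~$\GL(V)$ acts trivially on the homology of the last two factors. For~$r\geqslant2$, the Steinberg module over~$\bbF_p$ is projective, simple, and non-trivial, and so is its dual. All homology groups of~$\GL(V)$ with these coefficients vanish. It follows that the layers with~$r\geqslant2$ have no $\bbF_p$-homology. They are bounded below, so they are zero.

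The remaining layers have~$r\leqslant1$. They are homotopy orbits of sums of copies of $\Sigma^{1-m-r}D^{\otimes m}$, and therefore $m(n-1)$-connective. If $w\neq1,p$, then~$m\geqslant2$, and this proves~(a). In the situation of~(b), the cofiber of $D^{\otimes m}\to(D')^{\otimes m}$ is $(k+m-1)$-connective, so the cofiber on each layer is $(k-r)$-connective.
\end{proof}


\section{Cells for coalgebras}\label{sec:cells}

Algebras are built by attaching cells to free algebras. This section sets up the dual procedure. All coalgebras in it are non-counital.

\subsection{Pro-spectra}

Let~$\Pro$ be the $\infty$-category of pro-objects in~$\Sp_p$. It is stable and complete, and it has a tensor product that preserves limits in each variable. Therefore, the usual theory of commutative algebras~\cite[Chapter~3]{HA} applies to~$\Pro^\op$. In particular, the cofree coalgebra on~$Z$ in~$\Pro$ is
\[
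\Gamma(Z)=\prod_{j\geqslant1}\Gamma^j(Z),\qquad\Gamma^j(Z)=(Z^{\otimes j})^{\h\Sigma_j},
\]
with all limits formed in~$\Pro$, and pullbacks of coalgebras are given by cobar constructions.

We identify~$\Sp_p$ with the {\em constant} pro-spectra. They are closed under finite limits, retracts, and tensor products. The inclusion has a right adjoint $Z\mapsto|Z|$, which evaluates a formal limit in~$\Sp_p$.

Call a pro-spectrum {\em convergent} if it is represented by a tower of bounded below spectra in which the connectivity of the cofibers of the transition maps tends to infinity.

\begin{lemma}\label{lem:convergent}
Let~$T$ be a coalgebra in~$\Pro$ that is convergent as a pro-spectrum. Then~$|T|$ is a coalgebra in~$\Sp_p^\bb$, the map $|T|\to T$ is a map of coalgebras, and it induces an equivalence $\Map(C,|T|)\simeq\Map(C,T)$ on coalgebra maps out of any coalgebra~$C$ in~$\Sp_p$.
\end{lemma}

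\begin{proof}
Convergent pro-spectra are closed under tensor products, and $|Z|\otimes|Z'|\to|Z\otimes Z'|$ is an equivalence for them, since in any range of degrees both sides agree with a finite stage. So the adjunction between~$\Sp_p^\bb$ and convergent pro-spectra is symmetric monoidal, and it lifts to coalgebras. Now resolve the targets~$|T|$ and~$T$ by cofree coalgebras. This writes the two mapping spaces, compatibly, as limits of the spaces $\Map(C,|T|^{\otimes j})$ and $\Map(C,|T^{\otimes j}|)$ of maps of spectra, and these agree.
\end{proof}

\subsection{Filtered coalgebras and their primitives}

Towers $T_0\leftarrow T_1\leftarrow\cdots$ in~$\Pro$ form a symmetric monoidal $\infty$-category under Day convolution, dual to that of filtered objects. The index is called the {\em weight}. The limit~$T_\infty$, formed in~$\Pro$, and the associated graded object, with $\gr_wT=\fib(T_w\to T_{w-1})$, are symmetric monoidal functors that preserve limits. They therefore preserve cofree coalgebras and limits of coalgebras.

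Let~$Z\wt w$ be the tower that is zero in weights below~$w$ and equal to~$Z$ from there on. Maps $T\to Z\wt w$ are the same as maps $T_w\to Z$, and $Z\wt v\otimes Z'\wt w\simeq(Z\otimes Z')\wt{v+w}$.

A {\em filtered coalgebra} is a coalgebra~$T$ in towers with~$T_0=0$. For example, every coalgebra~$D$ gives rise to a filtered coalgebra~$D\wt1$ with limit~$D$. Its associated graded is~$D$, concentrated in weight~$1$.

Let~$G$ be a coalgebra in positively graded pro-spectra. Its {\em primitives} $\Prim(G)$ are defined by the right adjoint to the functor that forms trivial coalgebras. They are dual to topological Andr\'e--Quillen homology. The functor~$\Prim$ preserves limits, and $\Prim\Gamma\simeq\Id$. It is calculated by the cofree resolution, and filtering that by the number of tensor factors exhibits $\Prim(G)$ as the limit of a natural tower with layers
\begin{equation}\label{eq:Prim}
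\map(\Pi_j,G^{\otimes j})^{\h\Sigma_j},\qquad j\geqslant1.
\end{equation}
This is the dual of the standard filtration in~\cite{Kuhn, BM}. In weight~$w$, only the layers with~$j\leqslant w$ contribute. We write
\[
\Prim_w(G)=|\Prim(G)_w|,
\]
and $\Prim_w(T)=\Prim_w(\gr T)$ for a filtered coalgebra~$T$. The layers~\eqref{eq:Prim} with~$j\geqslant2$ only involve lower weights of~$G$, and this has the following immediate consequences.

\begin{lemma}\label{lem:Prim}
\begin{enumerate}
\item[(a)] If~$G_v$ is constant for~$v<w$, then the fiber of $\Prim_w(G)\to|G_w|$ has a natural finite filtration whose layers are the weight~$w$ parts $\Lie_j(G)_w$ for $2\leqslant j\leqslant w$.
\item[(b)] For every coalgebra~$D$ in~$\Sp_p$ we have $\Prim_w(D\wt1)\simeq\Lie_w(D)$.
\item[(c)] If $G\to G'$ is an equivalence in weights below~$w$, then the cofiber of $\Prim_w(G)\to\Prim_w(G')$ is $|\cofib(G_w\to G'_w)|$.
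\end{enumerate}
\end{lemma}

\subsection{Modifications}

\begin{definition}
Let~$T$ be a filtered coalgebra, let~$w\geqslant1$, and let $N\to T_w$ be a map of pro-spectra with cofiber~$Z$. The {\em modification} of~$T$ along $N\to T_w$ is the fiber~$T'$, formed in filtered coalgebras, of the map $T\to\Gamma(Z\wt w)$ that is adjoint to $T_w\to Z$.
\end{definition}

\begin{lemma}\label{lem:modification}
\begin{enumerate}
\item[(a)] We have $T'_v\simeq T_v$ for~$v<w$, and $T'_w\simeq N$.
\item[(b)] We have $\Prim_v(T')\simeq\Prim_v(T)$ for~$v\neq w$, and there is a fiber sequence $\Prim_w(T')\to\Prim_w(T)\to|Z|$.
\item[(c)] For every coalgebra~$C$ in~$\Sp_p$ there is a fiber sequence
\[
\Map(C,T'_\infty)\longrightarrow\Map(C,T_\infty)\longrightarrow\Map(C,|Z|),
\]
with maps of coalgebras in the first two terms and maps of spectra in the third.
\end{enumerate}
\end{lemma}

\begin{proof}
The cobar construction filters $\bbS\wt0\oplus T'$ with layers
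\[
(\bbS\wt0\oplus T)\otimes\big(\Sigma^{-1}\Gamma(Z\wt w)\big)^{\otimes s},\qquad s\geqslant0.
\]
In weights up to~$w$, these vanish for~$s\geqslant2$, and the layer~$s=1$ is~$\Sigma^{-1}Z\wt w$. In this range,~$T'$ is therefore the fiber of $T\to Z\wt w$, which gives~(a). The other two statements hold because~$\Prim\gr$ and $T\mapsto T_\infty$ preserve fibers.
\end{proof}

We will modify successively in the weights $1,2,3,\dots$ and pass to the limit. By~(a) and~(b), both~$T_w$ and $\Prim_w(T)$ are stationary after the $w$-th step.

\subsection{Skeleta}

As a first use of modifications, we show that connected coalgebras have a cellular approximation theory. It will be needed for the results on finite rings.

\begin{proposition}{\upshape\bf(Cellular approximation)}\label{prop:lifting}
Let $D\to D'$ be a map of connected coalgebras with $k$-connective cofiber, and let~$C$ be a finite coalgebra with cells in dimensions at most~$d\leqslant k-2$. Then the fibers of $\Map(C,D)\to\Map(C,D')$ are non-empty, and their homotopy vanishes below degree~$k-d-3$.
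\end{proposition}

\begin{proof}
Start with $T=D'\wt1$ and the map $D\wt1\to T$. If this map is an equivalence in weights below~$w$, modify~$T$ along $D\to T_w$, and call the cofiber~$Z_w$. The map from~$D\wt1$ lifts canonically to the modification, and the lift is an equivalence in weights up to~$w$. In the limit we arrive at~$D\wt1$. The first~$w-1$ steps do not change~$\Prim_w$, so Lemma~\ref{lem:Prim} gives
\[
|Z_w|\simeq\cofib\big(\Lie_w(D)\to\Lie_w(D')\big).
\]
This is $(k-1)$-connective by Proposition~\ref{prop:Lie}(b). By Lemma~\ref{lem:modification}(c), the map in question is the limit of a tower of principal fibrations that are classified by maps to the $(k-d-1)$-connective spaces $\Map(C,|Z_w|)$. The claim follows from the Milnor sequence.
\end{proof}

\begin{proposition}{\upshape\bf(Existence of skeleta)}\label{prop:skeleta}
Let~$D$ be a connected coalgebra, and let~$Y$ be a connected finite spectrum with cells in dimensions at most~$d$. Every map $Y\to D$ with $(d+1)$-connective cofiber underlies a map of coalgebras, for some coalgebra structure on~$Y$.
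\end{proposition}

\begin{proof}
First modify~$D\wt1$ along $Y\to D$ in weight~$1$. Assume that after~$w-1$ steps we have reached a filtered coalgebra~$T$ with $T_{w-1}\simeq\dots\simeq T_1=Y$. Then Lemma~\ref{lem:Prim}, applied to $T\to D\wt1$, gives a fiber sequence
\[
\Lie_w(Y)\longrightarrow\Lie_w(D)\longrightarrow|\gr_wT|.
\]
By Proposition~\ref{prop:Lie}(b), the spectrum~$|\gr_wT|$ is $d$-connective. Therefore, the obstruction $Y\to\Sigma|\gr_wT|$ to a section of $T_w\to T_{w-1}=Y$ vanishes. We modify along such a section and continue. In the limit, all transition maps in positive weights are equivalences, and $T_\infty\simeq Y$ is a coalgebra over~$D$.
\end{proof}


\section{Cofree coalgebras}\label{sec:cofree}

We can now construct a right adjoint to the functor~$\tU$ on connected Frobenius modules, and calculate it.

\subsection{The construction}

Let~$(M,\psi)$ be any Frobenius module. The cofree filtered coalgebra $\Gamma(M\wt1)$ is $\prod_{j\leqslant w}\Gamma^j(M)$ in weight~$w$. For~$j<p$, the order of~$\Sigma_j$ is invertible, so that $\Gamma^j(M)\simeq\Sym^j(M)$ is constant. In weight~$p$, consider the map
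\[
\theta\circ\mathrm{pr}_p-\psi\circ\mathrm{pr}_1\colon\Big|\prod_{j\leqslant p}\Gamma^j(M)\Big|\longrightarrow M,
\]
and modify along its fiber. After that, modify along the counit $|T_w|\to T_w$ for $w=p+1,p+2,\dots$ in turn. Let~$T(M)$ be the limit, and set $G(M)=\gr T(M)$. These are functors of the Frobenius module, and they are constant in each weight.

The first modification has~$|Z|\simeq M$, and all later ones have~$|Z|=0$. Lemma~\ref{lem:modification}(b) therefore gives
\begin{equation}\label{eq:PrimG}
\Prim_wG(M)\simeq
\begin{cases}
M&w=1,\\
\Sigma^{-1}M&w=p,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Similarly, Lemma~\ref{lem:modification}(c) gives, for every non-counital coalgebra~$C$ in~$\Sp_p$, a natural fiber sequence
\begin{equation}\label{eq:universal}
\Map(C,T(M)_\infty)\longrightarrow\Map(C,M)\xrightarrow{\ f\,\mapsto\,\theta f^{\otimes p}\Delta_p-\psi f\ }\Map(C,M).
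\end{equation}

\subsection{The layers}

\begin{proposition}\label{prop:layers}
There are natural equivalences $G_w(M)\simeq\Sym^w(M)$ for all~$w\geqslant1$.
\end{proposition}

\begin{proof}
For~$w<p$ this has been observed already, and for~$w=p$ it is Lemma~\ref{lem:theta}. For~$w>p$ we use induction, and the Goodwillie calculus of functors from the stable $\infty$-category of Frobenius modules to~$\Sp_p$; see~\cite{Goodwillie} and~\cite[6.1]{HA}.

We first determine the cross effects. By~\eqref{eq:PrimG}, the map from $G(M\oplus M')$ to the product of the coalgebras~$G(M)$ and~$G(M')$ is an equivalence on each~$\Prim_v$. Both sides are constant in each weight, so the map is an equivalence by Lemma~\ref{lem:Prim}(c) and induction on the weight. In other words, the functor $\bbS\oplus G$ takes sums to tensor products. It follows that the $k$-th cross effect of~$G_w$ is
\begin{equation}\label{eq:cross}
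\bigoplus_{\substack{v_1+\dots+v_k=w\\ v_i\geqslant1}}G_{v_1}(M_1)\otimes\dots\otimes G_{v_k}(M_k),
\end{equation}
with the evident symmetry.

Now let~$w>p$, and assume the result in lower weights. Since $\Prim_wG=0$, Lemma~\ref{lem:Prim}(a) says that~$\Sigma^{-1}G_w$ has a finite filtration with layers $\Lie_j(G)_w$ for $2\leqslant j\leqslant w$. Each of these is a limit of finite sums of functors $\Sym^{v_1}\otimes\dots\otimes\Sym^{v_j}$ with $v_1+\dots+v_j=w$. Hence~$G_w$ is $w$-excisive.

Next, let~$M$ be $n$-connective with~$n\geqslant1$, and set $B=\bigoplus_{1\leqslant v<w}\Sym^v(M)$. The inclusion $M\to B$ has $2n$-connective cofiber. It induces the inclusion of $\Lie_j(M)$ into $\Lie_j(B)$ as the summand of weight~$j$. By Proposition~\ref{prop:Lie}(b), all other summands are $(2n-1)$-connective, and this applies to $\Lie_j(G)_w$ for~$j<w$. The last layer $\Lie_w(G)_w=\Lie_w(M)$ is $(2n-2)$-connective by Proposition~\ref{prop:Lie}(a). Thus~$G_w(M)$ is $(2n-1)$-connective, and the linearization $\colim_n\Sigma^{-n}G_w\Sigma^n$ vanishes.

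The $k$-th layer of the Taylor tower of~$G_w$ is given by the homotopy $\Sigma_k$-orbits of the multilinearization of~\eqref{eq:cross}. We have just seen that it vanishes for~$k=1$. It vanishes for~$1<k<w$, because then each summand contains a factor~$\Sym^v$ with~$v\geqslant2$. For~$k=w$ the cross effect is $M_1\otimes\dots\otimes M_w$, so this layer is~$\Sym^w$. As~$G_w$ is reduced and $w$-excisive, it agrees with its only layer.
\end{proof}

\subsection{The universal property}

\begin{theorem}{\upshape\bf(Coalgebras from Frobenius modules)}\label{thm:Q}
There is a functor~$\rmQ$ from connected Frobenius modules to connected non-counital coalgebras, and a natural map $\varepsilon\colon\tU\rmQ(M)\to M$, with the following properties.
\begin{enumerate}
\item[(a)] For every bounded below non-counital coalgebra~$C$, the map~$\varepsilon$ induces an equivalence between the space of coalgebra maps $C\to\rmQ(M)$ and the space of maps $\tU(C)\to M$ of Frobenius modules.
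\item[(b)] The spectrum~$\rmQ(M)$ is the limit of a tower with layers $\Sym^w(M)$ for~$w\geqslant1$, and~$\varepsilon$ is the projection to the first stage. In particular, the fiber of~$\varepsilon$ is $2n$-connective if~$M$ is $n$-connective.
\item[(c)] If~$\psi$ is an equivalence, then~$\rmQ(M)$ is perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
If~$M$ is connected, then $\Sym^w(M)$ is $w$-connective, so the pro-spectrum $T(M)_\infty$ is convergent by Proposition~\ref{prop:layers}. We set $\rmQ(M)=|T(M)_\infty|$. This is a coalgebra by Lemma~\ref{lem:convergent}, and the maps into it are described by~\eqref{eq:universal}. If~$C$ is bounded below, the naturality of~$\theta$ gives $\theta f^{\otimes p}\Delta_p\simeq f\varphi$. So the fiber in~\eqref{eq:universal} is the space of maps of Frobenius modules. We let~$\varepsilon$ correspond to the identity of~$\rmQ(M)$, and obtain~(a) and~(b).

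As for~(c), the Frobenius of~$C$ induces an endomorphism of~$\tU(C)$. The structure map of its cofiber acts nilpotently on homotopy groups, so the spectrum of maps from that cofiber to~$M$ vanishes if~$\psi$ is invertible. Therefore, composition with Frobenius is an equivalence on $\Map(C,\rmQ(M))$ for all bounded below~$C$. By naturality and the Yoneda lemma, the Frobenius of~$\rmQ(M)$ is an equivalence.
\end{proof}

\begin{corollary}{\upshape\bf(Cofree coalgebras)}\label{cor:cofree}
Let~$X$ be a connected $p$-complete spectrum, and let~$X^\bbN$ be the countable product with the shift operator. Then $\bbS\oplus\rmQ(X^\bbN)$ is the cofree coalgebra on~$X$ among all coalgebras in~$\Sp_p$. It is the limit of a tower with layers $\Sym^w(X^\bbN)$ for~$w\geqslant0$.
\end{corollary}

\begin{proof}
For $M=X^\bbN$ and any~$C$, the fiber in~\eqref{eq:universal} is the space of sequences of maps $f_i\colon C\to X$ together with homotopies $f_{i+1}\simeq\theta f_i^{\otimes p}\Delta_p$. This is equivalent to the space of choices for~$f_0$.
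\end{proof}


\section{Homotopy coherent centers}\label{sec:centers}

We treat several cases at once. Let~$\bfC$ be the $\infty$-category of bounded below, of connective, or of finite coalgebras, or the full subcategory of perfect objects in one of these three. We set~$A=\bbZ$ in the perfect cases, and~$A=\bbN$ otherwise. We set $\bfD=\Sp_p^\fin$ in the finite cases, and $\bfD=\Sp_p^\bb$ otherwise. With $\bfM=\Fun(\rmB A,\bfD)$, the forgetful functor~$\rmU$ factors as
\[
\bfC\overset{\tU}{\longrightarrow}\bfM\overset{\rmV}{\longrightarrow}\bfD.
\]
We also regard~$\rmU$ and~$\rmV$ as functors to the $\infty$-category~$\Sp$ of all spectra.

\subsection{Centers as spaces of points}

The $\infty$-category~$\bfC$ is closed under finite products, and~$\rmU$ is symmetric monoidal for the cartesian structure. By~\cite[2.4.3.18]{HA}, functors from~$\bfC$ to coalgebras in~$\bfD$ are the same as oplax symmetric monoidal functors $\bfC\to\bfD$. For every functor $\Phi\colon\bfC\to\bfC$ that preserves finite products, the space $\Nat(\Phi,\Id_\bfC)$ is therefore the space of symmetric monoidal transformations $\rmU\Phi\to\rmU$.

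Lax symmetric monoidal functors to~$\Sp$ are commutative algebras for Day convolution. Restriction along~$\rmU$, from exact functors on~$\bfD$ to functors on~$\bfC$, has a symmetric monoidal left adjoint
\[
\Lambda\colon\Fun(\bfC,\Sp)\longrightarrow\Fun^{\mathrm{ex}}(\bfD,\Sp)=\Ind(\bfD^\op),
\]
namely the colimit preserving extension of $\rmU^\op\colon\bfC^\op\to\bfD^\op$. See~\cite[4.8.1]{HA} and~\cite{Nik:Yoneda}. The unit~$\mathbf 1$ of the target is the inclusion $\bfD\to\Sp$, which restricts to~$\rmU$. By adjunction we get
\begin{equation}\label{eq:points}
\Nat(\Phi,\Id_\bfC)\simeq\Map_{\mathrm{CAlg}}\big(\Lambda(\rmU\Phi),\mathbf 1\big).
\end{equation}
In particular, the center is the space of points of the commutative algebra $\calO=\Lambda(\rmU)$. As an object, that algebra is characterized by
\[
\nat(\calO,E)\simeq\nat(\rmU,E\rmU)
\]
for all exact functors $E\colon\bfD\to\Sp$.

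\subsection{Replacing coalgebras by Frobenius modules}

The next result takes over the role that the density of the free algebras has in~\cite{DS}.

\begin{proposition}{\upshape\bf(Stable density)}\label{prop:density}
For every exact functor $E\colon\bfM\to\Sp$, the restriction $\nat(\rmV,E)\to\nat(\rmU,E\tU)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $L\colon\bfM\to\Sp$ be the left Kan extension of~$\rmU$ along~$\tU$, and let~$K$ be the cofiber of the canonical map $L\to\rmV$. We have to show that $\nat(K,E)=0$.

The value~$L(M)$ is the colimit of~$\rmU$ weighted by the presheaf $C\mapsto\Map(\tU C,M)$ on~$\bfC$. If~$M$ is connected, this presheaf is $C\mapsto\Map(C,\bbS\oplus\rmQ(M))$ by Theorem~\ref{thm:Q}. We claim that then
\begin{equation}\label{eq:Kan}
L(M)\simeq\bbS\oplus\rmQ(M).
\end{equation}
Outside of the finite cases, the right hand side is an object of~$\bfC$, and the claim is immediate.

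In the finite cases, the homology of~$\rmQ(M)$ has finite type by Theorem~\ref{thm:Q}(b). Let $Y_d\to\rmQ(M)$ be the $d$-skeleton of a minimal cell structure, so that the $\bbF_p$-homology of~$Y_d$ is that of~$\rmQ(M)$ in degrees up to~$d$. By Proposition~\ref{prop:skeleta}, this is a map of coalgebras. If~$\rmQ(M)$ is perfect, then so is~$Y_d$, as we see in homology. By Proposition~\ref{prop:lifting}, there are coalgebra maps $Y_d\to Y_{d+1}$ over~$\rmQ(M)$, and
\[
\colim_d\Map(C,Y_d)\simeq\Map(C,\rmQ(M))
\]
for every finite~$C$. So our presheaf is the colimit of those represented by the objects $\bbS\oplus Y_d$ of~$\bfC$, and~\eqref{eq:Kan} follows again.

The universal exact functor under~$K$ is
\[
M\longmapsto\colim_n\Sigma^{-n}\cofib\big(K(0)\to K(\Sigma^nM)\big),
\]
see~\cite[6.1.1]{HA}. By~\eqref{eq:Kan} and Theorem~\ref{thm:Q}(b), the cofiber of $K(0)\to K(M)$ is $2n$-connective whenever~$M$ is $n$-connective with~$n\geqslant1$. Hence this functor is zero.
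\end{proof}

\subsection{Centers of categories of coalgebras}

\begin{theorem}\label{thm:coalgebras}
The homotopy coherent center of the $\infty$-category of bounded below $p$-complete $\rmE_\infty$-coalgebras is equivalent to the discrete monoid~$\bbN$, with generator~$\varphi$. For the perfect coalgebras, it is the group~$\bbZ$ with the same generator. Both statements also hold with `connective' in place of `bounded below.'
\end{theorem}

\begin{proof}
The functor~$\rmV$ is corepresented by the free module $\bbS[A]=\bigoplus_A\bbS$. Proposition~\ref{prop:density} and the Yoneda lemma give
\[
\nat(\rmU,E\rmU)\simeq\nat(\rmV,E\rmV)\simeq E(\bbS[A])
\]
for all exact~$E$ on~$\bfD$. Thus~$\calO$ lies in the full symmetric monoidal subcategory~$\bfD^\op$ of $\Ind(\bfD^\op)$. It is therefore a coalgebra~$H$, with underlying spectrum
\begin{equation}\label{eq:operations}
H\simeq\nat(\rmU,\rmU)\simeq\bigoplus_{a\in A}\bbS\cdot\varphi^a.
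\end{equation}
By~\eqref{eq:points}, the center is the space of coalgebra maps $\bbS\to H$. The basis elements~$\varphi^a$ come from the center, so they are group-like. Lemma~\ref{lem:points} now shows that $a\mapsto\varphi^a$ is an equivalence $A\to\hoZ(\bfC)$.
\end{proof}

\subsection{Centers of categories of rings}

Let~$\widehat A$ be the limit of the finite quotient monoids of~$A$. For~$A=\bbN$, this is the disjoint union of~$\bbN$ and an ideal that is isomorphic to the group~$\widehat\bbZ$.

\begin{theorem}\label{thm:rings}
The homotopy coherent center of the $\infty$-category of finite $\rmE_\infty$-rings over the $p$-complete sphere is equivalent to the discrete monoid~$\widehat\bbN$. For the perfect rings, it is the group~$\widehat\bbZ$. In both cases the element~$1$ is Frobenius.
\end{theorem}

\begin{proof}
An $\infty$-category and its opposite have the same center, so we can take~$\bfC$ to consist of the finite (perfect) coalgebras. In this proof, colimits and tensor products are not completed. Evaluation at~$\bbS$ is a symmetric monoidal equivalence from $\Ind(\bfD^\op)$ to $\bbS$-modules, so that~$\calO$ is an $\rmE_\infty$-algebra over~$\bbS$. We first determine it as a spectrum.

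Let $R=\bbS\otimes\Sigma^\infty_+A$ be the monoid ring, so that~$\pi_0R$ is~$\bbZ_p[t]$ or~$\bbZ_p[t^{\pm1}]$. Let~$P$ be the multiplicative set of monic polynomials, with invertible constant term in the case~$A=\bbZ$. The objects of~$\bfM$ are the $R$-modules that are finite over~$\bbS$. Such a module~$M$ is compact, because it is the cofiber of~$t-\psi$ on $R\otimes_\bbS M$. It satisfies $P^{-1}M=0$, by the Cayley--Hamilton theorem applied to each homotopy group. Conversely, the modules~$R/f$ for~$f\in P$ lie in~$\bfM$, and they generate the kernel of the localization at~$P$, see~\cite[7.2.3]{HA}. Therefore~$\Ind(\bfM)$ is that kernel. For every $R$-module~$J$, the colimit of all~$M$ in~$\bfM$ over~$J$ is consequently $\fib(J\to P^{-1}J)$.

Applied to the coinduced modules~$J=X^A$, this calculates the left Kan extension of~$\rmV$ along itself. The result is exact in~$X$, so it is~$\calO$ by Proposition~\ref{prop:density}. Thus
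\[
\calO\simeq\fib(\bbS^A\to P^{-1}\bbS^A).
\]
The components of the map $\calO\to\bbS^A$ are the points~$\varphi^a$, so it is a map of algebras.

Every~$f$ in~$P$ acts surjectively on the $A$-indexed sequences in any $\bbZ_p$-module, since linear recursions can be solved. Hence~$\calO$ is connective, and~$\pi_0\calO$ is the subring of~$\bbZ_p^A$ that consists of the sequences killed by some~$f$ in~$P$. In the same way, from $\bbS^A\otimes\bbF_p\simeq\bbF_p^A$ we see that $\calO\otimes\bbF_p$ is the discrete ring of those sequences in~$\bbF_p^A$ that are killed by some~$f$ in~$P$. Over a finite field, these are the eventually periodic sequences if~$A=\bbN$, and the periodic sequences if~$A=\bbZ$. In other words, they are the functions that factor through a finite quotient monoid~$I$ of~$A$.

The characteristic functions of the fibers of $A\to I$ are idempotents in~$\pi_0\calO$. An algebra map out of~$\bbS^I$ is the same as a complete system of orthogonal idempotents, so we obtain a map of algebras
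\[
\colim_I\bbS^I\longrightarrow\calO.
\]
Both sides are connective, and we have just seen that the map is an isomorphism in $\bbF_p$-homology. It is therefore an equivalence after $p$-completion. Since~$\bbS$ is $p$-complete,~\eqref{eq:points} yields
\[
\hoZ(\bfC)\simeq\lim_I\Map_{\mathrm{CAlg}}(\bbS^I,\bbS)\simeq\lim_II=\widehat A.
\]

It remains to identify the composition. The equivalence $\nat(\rmV,\rmV)\simeq\nat(\rmU,\rmU)$ respects it, so the center acts on the underlying spectra of all~$M$ in~$\bfM$. In $\bbF_p$-homology, the universal map $M\to\calO\otimes_\bbS M$ sends~$m$ to the sequence $a\mapsto\psi^am$. The point~$x\in\widehat A$ therefore acts on homology as~$\psi^a$, for any~$a\in A$ that is close enough to~$x$. On the permutation module~$\bbS[I]$, this is translation by the image of~$x$ in~$I$. So composition corresponds to addition in~$\widehat A$.
\end{proof}

\subsection{Applications}

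An action of the monoidal category~$\rmB\bbN$ on~$\bfC$ is the same as a map $\bbN\to\hoZ(\bfC)$ of $\rmE_2$-monoids. If the target is discrete, this is just a homomorphism.

\begin{corollary}
On each of the $\infty$-categories in Theorems~\ref{thm:coalgebras} and~\ref{thm:rings}, the space of $\rmB\bbN$-actions for which~$1$ acts by Frobenius is contractible.
\end{corollary}

The existence of these actions is due to Yuan~\cite{Yuan} and Nikolaus~\cite{Nik:Segal}, who use the partial K-theory of~$\bbF_p$. Our argument has only used Frobenius as a single natural transformation.

\begin{example}
The spherical Witt vectors of a finite field~$\bbF_q$ of characteristic~$p$ form a finite $\rmE_\infty$-ring with homology~$\bbF_q$, on which~$\varphi$ induces the $p$-th power map. Restriction to these rings is therefore an equivalence
\[
\hoZ(\text{perfect finite $\rmE_\infty$-rings})\simeq\mathrm{Gal}(\overline\bbF_p/\bbF_p).
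\]
Every element of the Galois group extends, in an essentially unique way, to a natural automorphism of all perfect finite $\rmE_\infty$-rings.
\end{example}

\begin{example}
The limit of the sequence~$n!$ in~$\widehat\bbN$ is an idempotent, the neutral element of the ideal~$\widehat\bbZ$. It is a coherent idempotent of the identity functor because the center is discrete. Splitting it gives every finite $\rmE_\infty$-ring a natural perfect retract.
\end{example}


\section{Self-equivalences}\label{sec:aut}

The invertible elements of the center form the loop space of the space~$\Aut(\bfC)$ of self-equivalences. To determine the latter, it remains to find its components. In this section,~$\bfC$ is the $\infty$-category of connective coalgebras or that of connective perfect coalgebras, with~$A$ and~$\bfM$ as before. We identify its pointed objects~$\bfC_*$ with the corresponding non-counital coalgebras. Both~$\bfC$ and~$\bfC_*$ have all colimits, and these are formed in~$\Sp_p$.

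\subsection{Connectivity}

A self-equivalence has no obvious reason to respect underlying spectra. We begin by showing that it nearly respects their connectivity.

\begin{lemma}\label{lem:connectivity}
Let~$F$ be a colimit preserving functor from~$\bfC_*$ to connective $p$-complete spectra. If~$D$ is $n$-connective, then~$F(D)$ is $(n-1)$-connective.
\end{lemma}

\begin{proof}
We can assume~$n\geqslant2$. The loop object of~$D$ among coalgebras in~$\Pro$ is the cobar construction, a tower with layers $(\Sigma^{-1}D)^{\otimes s}$ for~$s\geqslant1$. It is convergent. By Lemma~\ref{lem:convergent}, its limit is the loop object~$\Omega D$ among coalgebras in~$\Sp_p$. This is $(n-1)$-connective, and it is perfect if~$D$ is, by the naturality of Frobenius. The counit $\Sigma\Omega D\to D$ is the projection to the first layer, so its cofiber is $2n$-connective. By iteration we get an object $\Omega^{n-1}D$ of~$\bfC_*$ and a map $\Sigma^{n-1}\Omega^{n-1}D\to D$ whose cofiber is $(n+1)$-connective.

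Repeating this with the cofiber produces a sequence $D=D_0\to D_1\to\cdots$ in which~$D_i$ is $(n+i)$-connective, and in which the cofiber of each map is an $n$-fold suspension in~$\bfC_*$. The colimit is zero. Therefore~$\Sigma F(D)$ is the colimit of the $n$-connective spectra $\cofib(F(D)\to F(D_i))$.
\end{proof}

\subsection{Invariance of the forgetful functor}

\begin{proposition}\label{prop:invariance}
For every self-equivalence~$\Phi$ of~$\bfC$ there is an equivalence $\rmU\Phi\simeq\rmU$ of functors to spectra.
\end{proposition}

\begin{proof}
Call a functor from~$\bfC_*$ or~$\bfM$ to~$\bfM$ {\em tame} if it preserves finite colimits and lowers connectivity by at most a fixed constant. For a tame functor $F\colon\bfC_*\to\bfM$, let
\[
F^\sharp(M)=\colim_n\Sigma^{-n}F\rmQ(\Sigma^nM)
\]
be the linearization of~$F\rmQ$. This is a tame functor $\bfM\to\bfM$. By Theorem~\ref{thm:Q}(b), the unit $D\to\rmQ\tU D$ and the counit $\tU\rmQ M\to M$ have $2n$-connective cofibers on $n$-connective objects. They therefore induce equivalences
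\[
F\simeq F^\sharp\tU\qquad\text{and}\qquad(E\tU)^\sharp\simeq E
\]
for all tame functors~$F$ on~$\bfC_*$ and~$E$ on~$\bfM$.

The functor~$\Phi$ induces a self-equivalence of~$\bfC_*$, and~$\tU\Phi$ and~$\tU\Phi^{-1}$ are tame by Lemma~\ref{lem:connectivity}. Set $E=(\tU\Phi)^\sharp$ and $E'=(\tU\Phi^{-1})^\sharp$. Then $EE'\tU\simeq E\tU\Phi^{-1}\simeq\tU$, so that $EE'\simeq\Id$, and likewise $E'E\simeq\Id$. As a tame equivalence,~$E$ preserves the colimits of all uniformly bounded below diagrams. The functor~$\rmV E$ is corepresented by $X=E'(\bbS[A])$.

We claim that~$X$ is a shift of~$\bbS[A]$. Consider $\overline X=X\otimes\bbF_p$ as a complex over the principal ideal domain $R=\bbF_p[A]$. We have
\[
\map_R(\overline X,\overline X)\simeq\rmV E(X\otimes\bbF_p)\simeq\bbS[A]\otimes\bbF_p=R.
\]
On~$\pi_0$ this is an isomorphism of rings, since both sides are the same quotient of the endomorphism ring~$\pi_0\bbS[A]$ of~$X$. A complex over~$R$ is the sum of its shifted homology modules. It follows that $\overline X\simeq\Sigma^dN$ for an indecomposable $R$-module~$N$ with $\mathrm{Ext}^1_R(N,N)=0$. On discrete $R$-modules, the functor $\mathrm{Hom}_R(N,-)=\pi_{-d}\rmV E$ preserves filtered colimits, so~$N$ is finitely generated. Hence~$N\cong R$. By the Hurewicz theorem, a generator lifts to a map $\Sigma^d\bbS[A]\to X$, and this is an equivalence.

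We conclude that $\rmU\Phi\simeq\rmV E\tU\simeq\Sigma^{-d}\rmU$ on~$\bfC_*$. The functor $\bfC\to\bfC_*$ that adds a disjoint base point commutes with~$\Phi$, and in terms of non-counital coalgebras it just forgets the counit. So we have $\rmU\Phi\simeq\Sigma^{-d}\rmU$ on~$\bfC$ as well. Evaluation at the terminal object shows that~$d=0$.
\end{proof}

\subsection{The circle}

It remains to make this equivalence compatible with the comultiplications.

\begin{theorem}\label{thm:aut}
The space of self-equivalences of the $\infty$-category of connective $p$-complete $\rmE_\infty$-coalgebras is contractible. For the $\infty$-category~$\bfC$ of connective perfect coalgebras, the Frobenius action is an equivalence
\[
\mathrm S^1=\rmB\bbZ\overset{\simeq}{\longrightarrow}\Aut(\bfC).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:coalgebras}, it suffices to show that every self-equivalence~$\Phi$ is equivalent to the identity. The functor $F=\rmU\Phi$ is symmetric monoidal. Proposition~\ref{prop:invariance} provides an equivalence $g\colon F\to\rmU$ of the underlying functors. After scaling by a unit of~$\bbZ_p$, we can assume that~$g$ is the identity on the terminal object.

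As an object,~$\Lambda(F)$ is equivalent to~$\calO$. It is therefore given by a coalgebra~$H'$, and by~\eqref{eq:operations} its underlying spectrum $\nat(F,\rmU)$ has the basis $(\varphi^ag\,|\,a\in A)$. The counit of~$H'$ is evaluation at the terminal object. Since~$\Lambda$ is monoidal for Day convolution, the spectrum $H'\otimes H'$ is that of the transformations
\[
F(C)\otimes F(C')\longrightarrow\rmU(C)\otimes\rmU(C')
\]
that are natural in both variables, and the comultiplication~$\Delta$ is evaluation on~$C\times C'$.

In particular, both~$\Delta(g)$ and~$g\otimes g$ are natural equivalences. So $\Delta(g)=u\cdot(g\otimes g)$ for a unit~$u$ in the $p$-completed monoid ring of~$A\times A$, which acts through the two Frobenius maps. The units of $\bbF_p[A\times A]$ are scalar multiples of monomials, and the two counit identities then force $u\equiv1$ modulo~$p$. Thus~$g$ is group-like in $\pi_0(H')/p$. Since~$\varphi$ is monoidal, the same holds for all~$\varphi^ag$.

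By Lemma~\ref{lem:points}, there is a coalgebra map $\bbS\to H'$ that is congruent to~$g$ modulo~$p$. By~\eqref{eq:points}, this is a natural transformation $\Phi\to\Id_\bfC$. It agrees with~$g$ in $\bbF_p$-homology, so it is an equivalence.
\end{proof}

Our methods use boundedness throughout. They leave open the center of the $\infty$-category of all $p$-complete coalgebras, as well as that of the class of $F_p$-stable $\rmE_\infty$-rings from~\cite{Yuan}, which contains the finite ones.


\end{document}
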